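\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{pr}[theorem]{Proposition}

\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Resolvent degree of finite exceptional groups]{Resolvent degree of finite exceptional groups in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that in characteristic $p$, for every power $q$ of $p$, equations with Galois group $G_2(q)$, ${}^3D_4(q)$, $F_4(q)$, ${}^2E_6(q)$, $E_6(q)$, $E_7(q)$ or $E_8(q)$ can be solved by algebraic functions of at most $2$, $2$, $6$, $6$, $8$, $9$ or $16$ variables, respectively.
\end{abstract}

\maketitle

\section*{Introduction}

The resolvent degree of a finite group $\Gamma$ is the least number $d$ such that every equation with Galois group $\Gamma$ can be solved by a superposition of algebraic functions of $d$ variables. For symmetric groups it is the subject of Hilbert's thirteenth problem, and Reichstein and Scavia recently obtained the bound $n-\sqrt n$ for $S_n$ in \cite{rs}. Farb and Wolfson asked for the resolvent degrees of all finite simple groups (\cite{fw}, Problem 3.5). Upper bounds have been derived from invariants of projective representations for the sporadic groups in \cite{gsw} and for $PSL_n(q)$ in \cite{bd}.

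The resolvent degree depends only on the characteristic $p$ of the ground field (cf. \cite{rei}), and we denote it by $\rd_p(\Gamma)$. For a power $q$ of $p$ and $n\geq 3$, Edens and Reichstein \cite{er} bounded $\rd_p(Sp_n(q))$ and $\rd_p(U_n(q))$ by $\max\{n-2, \rd_p(S_{q+1})\}$. For the exceptional groups we know of no earlier bounds except those that follow from general principles. For example, $E_8(q)$ acts on a projective space of dimension $247$. By Reichstein's theorem on connected groups, one may replace this space by the smallest flag variety, which has dimension $57$.

Here we prove the following bounds, valid for all $p$ and all powers $q$ of $p$ (see Theorem \ref{main} below). The last row gives the dimension of the smallest flag variety for comparison.
\[
\begin{array}{c|ccccccc}
\Gamma & G_2(q) & {}^3D_4(q) & F_4(q) & {}^2E_6(q) & E_6(q) & E_7(q) & E_8(q)\\ \hline
\rd_p(\Gamma)\leq & 2 & 2 & 6 & 6 & 8 & 9 & 16\\
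\text{flag variety} & 5 & 6 & 15 & 16 & 16 & 27 & 57
\end{array}
\]
The proof is an induction over Levi subgroups, so it treats all groups of Lie type together. Among the consequences are the inequality $\rd_3(Th)\leq 16$ for the Thompson group and the inequality $\rd_p(PSL_2(13))\leq 2$ for every prime $p$ (Corollaries \ref{sporadic} and \ref{cross}). All these results are upper bounds, and we do not determine the exact values. No finite group is known to have resolvent degree greater than one.

The first section recalls the definition of the resolvent degree and its description in terms of fields that are closed at a given level.

In the second section, we pass from a finite group $G^F$ to the ambient connected group $G$. Over a sufficiently closed field $K$, every $G^F$-torsor is given by a Lang equation $h^{-1}F(h)=g$ with $g\in G(K)$. Equations of this form are a known source of Galois extensions (see, for example, \cite{am}). If $g$ lies in the Bruhat cell of $w$, then the equation can be solved by functions of $\max\{\ell(w),1\}$ variables. Our task is therefore to move $g$ into a small cell by $F$-conjugation over $K$.

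The third section collects the facts about Weyl groups that we need. The main ones are due to He and Nie \cite{hn} and to Springer \cite{spr}.

The fourth and fifth sections contain two ways of changing the cell. One is the cyclic shift of Deligne and Lusztig \cite{dl}. The other consists in solving an auxiliary Lang equation in a twisted Levi subgroup, which the induction hypothesis allows us to do. The central statement is Proposition \ref{key}. It says that these two operations stop only at the identity or at an elliptic regular element whose regular eigenvalue is simple.

In the sixth section, we list the lengths of such elements and finish the induction. The list gives only the bound $4$ for $G_2(q)$. The bound $2$ comes from triality, through the embedding of $G_2(q)$ into ${}^3D_4(q)$.

\section{Resolvent degree and closed fields}

Our reference for this section is \cite{rei}. The use of closed fields goes back to \cite{as}.

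Let $k$ be an algebraic closure of $\mathbb{F}_p$. All fields are assumed to contain $k$, and transcendence degrees are taken over $k$. We denote by $\overline K$ an algebraic closure of a field $K$, and by $\Gal_K$ its absolute Galois group.

A finite extension $K'/K$ has {\it essential dimension} at most $d$ if $K'\simeq K'_0\otimes_{K_0}K$ for a subfield $K_0\subseteq K$ of transcendence degree at most $d$ and an extension $K_0'/K_0$. It has {\it level} at most $d$ if $K'$ embeds over $K$ into the top of a finite tower that starts at $K$ and consists of finite extensions of essential dimension at most $d$. The {\it resolvent degree} $\rd_p(H)$ of an algebraic $k$-group $H$ is the least $d$ such that every $H$-torsor over every field splits over an extension of level at most $d$. Finite groups are regarded as constant algebraic groups.

Let $d\geq 1$. A field is called {\it $d$-closed} if it has no proper finite extension of level at most $d$. Such a field is also $d'$-closed for $1\leq d'\leq d$.

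We call a finite group $\Gamma$ {\it $K$-trivial} if every continuous homomorphism $\Gal_K\to\Gamma$ is trivial, that is, if every $\Gamma$-torsor over $K$ splits. The class of $K$-trivial groups is closed under subgroups and extensions.

\begin{lm}\label{closed}
Let $K$ be a $d$-closed field.
\begin{enumerate}
\item If a subfield $K_0\subseteq K$ has transcendence degree at most $d$, then every element of $\overline K$ that is algebraic over $K_0$ belongs to $K$.
\item The field $K$ is perfect, and every finite solvable group is $K$-trivial.
\end{enumerate}
\end{lm}
\begin{proof}
Let $a\in\overline K$ be algebraic over $K_0$. The coefficients of its minimal polynomial over $K$ are algebraic over $K_0$ as well. Thus $K(a)/K$ has essential dimension at most $d$, and $a\in K$.

By (1), the field $K$ contains all roots of the polynomials $t^n-c$ and $t^p-t-c$, where $c\in K$. Hence $K$ is perfect, and by Kummer and Artin--Schreier theory it has no cyclic extension of prime degree.
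\end{proof}

\begin{lm}\label{criterion}
A finite group $\Gamma$ satisfies $\rd_p(\Gamma)\leq d$ if and only if it is $K$-trivial for every $d$-closed field $K$.
\end{lm}
\begin{proof}
The condition is necessary by the definitions. Conversely, let $K_1$ be any field. The union $K$ of all its extensions of level at most $d$ inside $\overline{K_1}$ is directed, and $K$ is a $d$-closed field (\cite{rei}, Sections 4 and 6). A $\Gamma$-torsor over $K_1$ splits over $K$, hence over one member of this union.
\end{proof}

We will use the following theorem of Reichstein (\cite{rei}, Theorem 1.1).

\begin{theorem}\label{connected}
Let $G$ be a connected algebraic $k$-group. Then $\rd_p(G)\leq 5$. If $G$ has no simple component of type $E_8$, then $\rd_p(G)\leq 1$.
\end{theorem}

In particular, $H^1(K,G)$ is trivial when $K$ is $5$-closed in the first case, and when $K$ is $1$-closed in the second.

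\section{The Lang map}

Basic facts about finite groups of Lie type can be found in \cite{mt}. In this section $K$ is a perfect field.

Let $G$ be a connected reductive $k$-group, and let $F : G\to G$ be the Frobenius endomorphism of a structure over a finite field. We regard $F$ as a morphism of $k$-varieties. It acts bijectively on $G(\overline K)$ and commutes with $\Gal_K$, so it acts bijectively on $G(K)$. Its fixed points in $G(\overline K)$ form the finite group $G^F\subseteq G(k)$.

Fix an $F$-stable Borel subgroup $B$ and an $F$-stable maximal torus $T\leq B$. Let $\Phi$, $\Delta$, $W$ and $S$ be the root system, the simple roots, the Weyl group and the simple reflections, respectively. Let $V$ be the Euclidean space spanned by $\Phi$. The endomorphism $F$ permutes the root subgroups by the rule $F(U_\alpha)=U_{\sigma\alpha}$, where $\sigma$ is an isometry of $V$ that preserves $\Delta$. It acts on $W$ by $w\mapsto\sigma w\sigma^{-1}$. The number of $\sigma$-orbits in $\Delta$ is called the {\it relative rank} and is denoted by $r(G,F)$. We extend the length function to the coset $W\sigma\subseteq GL(V)$ by $\ell(w\sigma)=\ell(w)$.

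For $w\in W$ choose a representative $\dot w\in G(k)$ and put $G_w=B(K)\dot wB(K)$. Since $K$ contains $k$, the group $G$ is split over $K$, and $G(K)$ is the disjoint union of the cells $G_w$. The elements $a^{-1}gF(a)$ with $a\in G(K)$ are said to be {\it $F$-conjugate} to $g\in G(K)$. Define
\[\mathcal P(g)=\{w\sigma\in W\sigma\mid G_w \text{ contains an element that is $F$-conjugate to } g\}.\]
This set is not empty.

By Lang's theorem, for every $g\in G(K)$ there is $h\in G(\overline K)$ such that $h^{-1}F(h)=g$. For $\gamma\in\Gal_K$ the element $\gamma(h)$ satisfies the same equation. Therefore
\[\rho_h(\gamma)=h\gamma(h)^{-1}\]
belongs to $G^F$. Since $\Gal_K$ acts trivially on $G^F$, the cocycle $\rho_h$ is a continuous homomorphism $\Gal_K\to G^F$. If $a\in G(K)$, then replacing $h$ by $ha$ replaces $g$ by $a^{-1}gF(a)$ and does not change $\rho_h$.

\begin{lm}\label{lang}
The following statements hold.
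\begin{enumerate}
\item If $G^F$ is $K$-trivial, then every element of $G(K)$ has the form $h^{-1}F(h)$ with $h\in G(K)$.
\item If $H^1(K,G)$ is trivial, then every continuous homomorphism $\rho : \Gal_K\to G^F$ equals $\rho_h$ for some $h\in G(\overline K)$ with $h^{-1}F(h)\in G(K)$.
\end{enumerate}
\end{lm}
\begin{proof}
If $\rho_h$ is trivial, then $h\in G(K)$. This proves (1).

To prove (2), consider $\rho$ as a cocycle with values in $G(\overline K)$. It is a coboundary, so $\gamma(h)=\rho(\gamma)^{-1}h$ for some $h$ and all $\gamma$. Since $F$ fixes $\rho(\gamma)$, the element $h^{-1}F(h)$ is fixed by $\Gal_K$.
\end{proof}

\begin{pr}\label{shortcell}
Let $K$ be $d$-closed, and let $h\in G(\overline K)$ be such that $g=h^{-1}F(h)\in G(K)$. If $\mathcal P(g)$ contains an element of length at most $d$, then $\rho_h$ is trivial.
\end{pr}
\begin{proof}
We may assume that $g\in G_w$ and $\ell(w)\leq d$. Then $z=hB$ is a $\overline K$-point of the Deligne--Lusztig variety
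\[X(w)=\{yB\in G/B\mid y^{-1}F(y)\in B\dot wB\}.\]
This is a $k$-variety of dimension $\ell(w)$, and $G^F$ acts on it by $k$-automorphisms (\cite{dl}, 1.4). Let $k(z)\subseteq\overline K$ be the field of definition of $z$. Its transcendence degree is at most $d$.

For $\gamma\in\Gal_K$ we have $\gamma(z)=\rho_h(\gamma)^{-1}z$, and the latter point has the same field of definition as $z$. Hence $\Gal_K$ preserves $k(z)$ and acts on it through a finite group. It follows that $k(z)$ is algebraic over its subfield of invariants, which is contained in $K$. By Lemma \ref{closed} (1), $k(z)\subseteq K$.

Thus the image of $\rho_h$ fixes $z$, that is, it lies in the solvable group $hB(\overline K)h^{-1}$. By Lemma \ref{closed} (2), this image is trivial.
\end{proof}

\section{Elements of minimal length and regular elements}

This section concerns only the coset $W\sigma$, and we assume that $V\neq 0$. Let $C\subseteq V$ be the open fundamental chamber and $\overline C$ its closure. Recall that every $W$-orbit in $V$ meets $\overline C$ exactly once.

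For $I\subseteq\Delta$ denote by $\Phi_I$ and $W_I$ the corresponding root subsystem and parabolic subgroup. Let $v\in\overline C$, and let $I$ be the set of simple roots orthogonal to $v$. Then $\Phi_I$ is the set of all roots orthogonal to $v$, and $W_I$ is the stabilizer of $v$.

A vector of $V$ or of $V\otimes\mathbb C$ is {\it regular} if it is orthogonal to no root. A point $v$ of a subspace $Y\subseteq V$ is called a {\it general point} of $Y$ if every root orthogonal to $v$ is orthogonal to $Y$. General points are dense in $Y$.

For $\tau\in W\sigma$ let $\theta(\tau)$ be the smallest number $\theta\in[0,\pi]$ such that $e^{i\theta}$ is an eigenvalue of $\tau$, and put
\[E(\tau)=\{v\in V\mid \tau v+\tau^{-1}v=2\cos\theta(\tau)\, v\}.\]
This is a non-zero $\tau$-stable subspace. The element $\tau$ is {\it elliptic} if $\theta(\tau)>0$, that is, if it fixes no non-zero vector.

We write $\tau\to\tau'$ if $\tau'$ is obtained from $\tau$ by a sequence of conjugations by simple reflections, none of which increases the length.

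\begin{pr}\label{henie}
Let $\tau\in W\sigma$.
\begin{enumerate}
\item There is $\tau'$ such that $\tau\to\tau'$ and $\overline C$ contains a general point of $E(\tau')$.
\item If $E(\tau)$ meets $C$, then $\ell(\tau)=\theta(\tau)|\Phi|/(2\pi)$.
\item If $\tau$ is elliptic, and $\tau$ and $\tau'$ are elements of minimal length in the same $W$-conjugacy class, then $\tau\to\tau'$.
\end{enumerate}
\end{pr}

These statements are Proposition 1.2, a special case of Proposition 2.2, and Corollary 4.3 of \cite{hn}, in the numbering of the arXiv version. The last one was first proved case by case in \cite{gp, gkp, he}.

Choose basic invariants $f_1,\ldots,f_n$ of $W$ on $V\otimes\mathbb C$, homogeneous of degrees $d_1,\ldots,d_n$, in such a way that $f_i\circ\sigma=\epsilon_if_i$ for some roots of unity $\epsilon_i$. The next lemma is due to Springer (\cite{spr}, Theorem 6.4). We recall its proof to fix the conventions.

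\begin{lm}\label{springer}
If $\tau\in W\sigma$ has a regular eigenvector $z$ with eigenvalue $\zeta$, then the eigenvalues of $\tau$, with their multiplicities, are $\epsilon_i\zeta^{1-d_i}$ for $1\leq i\leq n$.
\end{lm}
\begin{proof}
Since $z$ is regular, the differentials $d_zf_i$ form a basis of the dual space. Differentiating $f_i\circ\tau=\epsilon_if_i$ at $z$, we get $\zeta^{d_i-1}(d_zf_i)\circ\tau=\epsilon_i\,d_zf_i$.
\end{proof}

\begin{lm}\label{orbits}
Suppose that $\tau\in W\sigma$ preserves a subset $I\subseteq\Delta$. Then the number of $\tau$-orbits in $I$ is at most $r(G,F)$. If $\tau$ is elliptic, then $I$ is empty.
\end{lm}
\begin{proof}
The sums over the orbits are linearly independent vectors of the fixed space $V^\tau$. This proves the second statement.

Let $v\in V^\tau$, and let $v_0$ be the point of $Wv\cap\overline C$. The orbit $Wv$ and the cone $\overline C$ are both $\sigma$-stable, so $\sigma v_0=v_0$. Thus $V^\tau$ is contained in the finite union of the subspaces $wV^\sigma$, where $w\in W$. Therefore $\dim V^\tau\leq\dim V^\sigma=r(G,F)$.
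\end{proof}

\section{The first reduction}

In this section and the next one, $K$ is a perfect field and $g\in G(K)$ is fixed. An element of $\mathcal P(g)$ is called {\it shortest} if its length is the smallest in $\mathcal P(g)$.

The following argument is the cyclic shift from the proof of Theorem 1.6 of \cite{dl}, carried out on $K$-points.

\begin{lm}\label{shift}
If $\tau$ is a shortest element of $\mathcal P(g)$ and $\tau\to\tau'$, then $\tau'$ is also a shortest element of $\mathcal P(g)$.
\end{lm}
\begin{proof}
It suffices to show that $s\tau s\in\mathcal P(g)$ whenever $s\in S$ and $\ell(s\tau s)\leq\ell(\tau)$. Write $\tau=w\sigma$ and $s'=\sigma s\sigma^{-1}$, so that $s\tau s=sws'\sigma$. We may assume that $g\in G_w$.

If $\ell(sw)<\ell(w)$, then $g=g_1g_2$ with $g_1\in G_s$ and $g_2\in G_{sw}$. The element $g$ is $F$-conjugate to
\[g_1^{-1}gF(g_1)=g_2F(g_1)\in G_{sw}G_{s'}\subseteq G_{sw}\cup G_{sws'}.\]
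The cell $G_{sw}$ is excluded because $\tau$ is shortest.

If $\ell(ws')<\ell(w)$, then $g=g_1g_2$ with $g_1\in G_{ws'}$ and $g_2\in G_{s'}$. Since $K$ is perfect, $g_2=F(a)$ for some $a\in G_s$. The element $g$ is $F$-conjugate to
\[agF(a)^{-1}=ag_1\in G_sG_{ws'}\subseteq G_{ws'}\cup G_{sws'},\]
and the cell $G_{ws'}$ is excluded in the same way.

In the remaining case $\ell(sw)=\ell(ws')=\ell(w)+1$ and $\ell(sws')=\ell(w)$. The exchange condition then gives $sws'=w$.
\end{proof}

\section{The second reduction}

Let $I\subseteq\Delta$, and let $P_I=U_IL_I$ be the standard parabolic subgroup of $G$, with unipotent radical $U_I$ and Levi subgroup $L_I\geq T$. Suppose that $x\in W$ and $x\sigma(I)=I$. Define
\[F_x(y)=\dot xF(y)\dot x^{-1}.\]
By Lang's theorem $\dot x=c^{-1}F(c)$ for some $c\in G(k)$, so $F_x$ is conjugate to $F$ by an inner automorphism of $G$. It preserves $L_I$, $B\cap L_I$ and $T$. Hence $F_x$ is a Frobenius endomorphism of $L_I$, and it acts on the simple roots of $L_I$ as $x\sigma$. We call $(L_I,F_x)$ a {\it twisted Levi subgroup}, and we call it {\it proper} if $I\neq\Delta$.

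The next lemma is a version for $K$-points of the transitivity of Deligne--Lusztig varieties with respect to Levi subgroups (cf. \cite{lus, dm}).

\begin{lm}\label{levi}
Let $(L_I,F_x)$ be a twisted Levi subgroup such that $L_I^{F_x}$ is $K$-trivial. If $\mathcal P(g)$ meets $W_Ix\sigma$, then $x\sigma\in\mathcal P(g)$.
\end{lm}
\begin{proof}
We have $\dot xL_{\sigma I}\dot x^{-1}=L_I$. Therefore, for every $u\in W_I$,
\[G_{ux}\subseteq P_I(K)\,\dot x\,P_{\sigma I}(K)=U_I(K)L_I(K)\,\dot x\,U_{\sigma I}(K).\]
Thus we may assume that $g=v\,l\,\dot x\,v'$, where $v\in U_I(K)$, $l\in L_I(K)$ and $v'\in U_{\sigma I}(K)$.

By Lemma \ref{lang} (1), applied to $(L_I,F_x)$, there is $a\in L_I(K)$ with $l=a^{-1}F_x(a)$. This equation means that $a\,l\,\dot x\,F(a)^{-1}=\dot x$. Hence
\[agF(a)^{-1}=(ava^{-1})\,\dot x\,(F(a)v'F(a)^{-1})\in U_I(K)\,\dot x\,U_{\sigma I}(K)\subseteq G_x. \qedhere\]
\end{proof}

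For the rest of this section we assume the following condition.
\begin{equation}\tag{$*$}
\text{For every proper twisted Levi subgroup, the group $L_I^{F_x}$ is $K$-trivial.}
\end{equation}

\begin{lm}\label{face}
Let $\tau$ be a shortest element of $\mathcal P(g)$. Let $Y\subseteq V$ be a non-zero $\tau$-stable subspace that has a general point $v$ in $\overline C$. Then $\tau$ preserves the set $I$ of simple roots orthogonal to $v$.
\end{lm}
\begin{proof}
The set of roots orthogonal to $Y$ is $\Phi_I$. Hence $I\neq\Delta$ and $\tau(\Phi_I)=\Phi_I$. Since $\tau(I)$ is a base of $\Phi_I$, there is $u\in W_I$ such that $\tau(I)=u(I)$. Write $\tau=ux\sigma$, so that $x\sigma(I)=I$.

The set $x^{-1}(I)=\sigma(I)$ consists of positive roots. Thus $x$ has minimal length in $W_Ix$, and $\ell(\tau)=\ell(u)+\ell(x)$. By Lemma \ref{levi}, $x\sigma\in\mathcal P(g)$. Since $\tau$ is shortest, $u=1$.
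\end{proof}

\begin{pr}\label{key}
Assume that $(*)$ holds. Let $\tau$ be a shortest element of $\mathcal P(g)$, and suppose that $\ell(\tau)>0$. Then $\tau$ is elliptic, and $\theta(\tau)=2\pi/m$ for an integer $m\geq 2$. The eigenvalue $\zeta=e^{2\pi i/m}$ of $\tau$ has multiplicity one, its eigenvectors are regular, and
\[\ell(\tau)=|\Phi|/m.\]
\end{pr}
\begin{proof}
The assertions do not change if $\tau$ is replaced by a $W$-conjugate of the same length. By Proposition \ref{henie} (1) and Lemma \ref{shift}, we may therefore assume that $\overline C$ contains a general point $v$ of $E=E(\tau)$. Let $I$ be the set of simple roots orthogonal to $v$. By Lemma \ref{face}, $\tau(I)=I$. Write $\tau=w\sigma$ and $\theta=\theta(\tau)$.

Suppose that $\theta=0$. Then $w(\sigma v)=v$. Both $v$ and $\sigma v$ lie in $\overline C$, so $\sigma v=v$ and $w\in W_I$. It follows that $\sigma(I)=I$ and $w(I)=I$, hence $w=1$. This contradicts $\ell(\tau)>0$. Thus $\tau$ is elliptic.

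By Lemma \ref{orbits}, $I$ is empty. In other words, $v\in C$, and every general point of $E$ is regular. Proposition \ref{henie} (2) gives
\[\ell(\tau)=\theta|\Phi|/(2\pi).\]
This is the minimal length in the $W$-conjugacy class of $\tau$. Indeed, for any conjugate $\tau_1$ we have $\tau_1\to\tau_2$, where $\overline C$ contains a general point of $E(\tau_2)$. This point is regular, so it lies in $C$, and $\ell(\tau_1)\geq\ell(\tau_2)=\theta|\Phi|/(2\pi)$.

Next suppose that $e^{i\theta}$ is a multiple eigenvalue. Then $\dim E\geq 4$ if $\theta<\pi$, and $\dim E\geq 2$ if $\theta=\pi$. Choose a root $\alpha$ and put
\[Y=\{y\in E\mid (y,\alpha)=(\tau y,\alpha)=0\}.\]
This subspace is $\tau$-stable, because $\tau^2=2\cos\theta\cdot\tau-1$ on $E$. For $\theta=\pi$ its two defining equations are equivalent. Hence $Y\neq 0$ in both cases.

Let $y$ be a general point of $Y$. Regular vectors are dense in $E$ and there are finitely many chambers. So there is $a\in W$ such that the chamber $aC$ meets $E$ and contains $y$ in its closure. Put $\tau'=a^{-1}\tau a$. Then $E(\tau')=a^{-1}E$ meets $C$, hence $\ell(\tau')=\ell(\tau)$. By Proposition \ref{henie} (3) we have $\tau\to\tau'$, and by Lemma \ref{shift}, $\tau'$ is a shortest element of $\mathcal P(g)$.

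Apply Lemma \ref{face} to $\tau'$, the subspace $a^{-1}Y$ and the point $a^{-1}y\in\overline C$. This point is not regular, so $\tau'$ preserves a non-empty set of simple roots. Since $\tau'$ is elliptic, this contradicts Lemma \ref{orbits}. Therefore $e^{i\theta}$ has multiplicity one.

The real and imaginary parts of a corresponding eigenvector span $E$. No root is orthogonal to $E$, so the eigenvector is regular.

Finally, let $m$ be the order of the root of unity $e^{i\theta}$. Since $\tau$ preserves the root lattice, all primitive $m$-th roots of unity are eigenvalues of $\tau$. The minimality of $\theta$ implies $\theta=2\pi/m$.
\end{proof}

\section{The number of parameters}

From now on $G$ is simple. Define $b(G,F)=r(G,F)$ if $G$ has type $A$, $B$, $C$ or $D$, with any $\sigma$. In particular, $b(G,F)=2$ for type ${}^3D_4$. In the other cases define $b(G,F)$ by the table
\[
\begin{array}{c|cccccc}
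\text{type} & G_2 & F_4 & {}^2E_6 & E_6 & E_7 & E_8\\ \hline
b(G,F) & 2 & 6 & 6 & 8 & 9 & 16
\end{array}.
\]
Note that $b(G,F)\geq r(G,F)\geq 1$ for all types.

\begin{lm}\label{list}
Suppose that $G$ is not of type $G_2$. If $\tau\in W\sigma$ and $m$ satisfy the conclusions of Proposition \ref{key}, then $|\Phi|/m\leq b(G,F)$.
\end{lm}
\begin{proof}
If $m=2$, then $\tau=-1$. This eigenvalue is simple, so $\Phi$ has type $A_1$ and $|\Phi|/m=1$. Assume that $m\geq 3$.

Let $f_1$ be the quadratic invariant, so that $d_1=2$ and $\epsilon_1=1$. In Lemma \ref{springer} it accounts for the eigenvalue $\zeta^{-1}$. The numbers $\zeta$, $1$ and $\zeta^{-1}$ occur among the eigenvalues of $\tau$ with multiplicities $1$, $0$ and $1$. Hence
\begin{itemize}
\item[(a)] $\zeta^{d_i}=\epsilon_i$ for exactly one $i$;
\item[(b)] $\zeta^{d_i-1}\neq\epsilon_i$ for every $i$;
\item[(c)] $\zeta^{d_i-2}\neq\epsilon_i$ for every $i\geq 2$.
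\end{itemize}
We go through the types. All $\epsilon_i$ equal $1$ unless stated otherwise.

{\it Type $A_n$.} The degrees are $2,3,\ldots,n+1$, and $|\Phi|=n(n+1)$. By (a) and (b), $m=n+1$. Thus $|\Phi|/m=n$.

{\it Type ${}^2A_n$, $n\geq 2$.} Here $\epsilon_i=(-1)^{d_i}$. Let $m'$ be the order of $-\zeta$. By (a) and (c), $m'\in\{n,n+1\}$. Condition (b) says that $(-\zeta)^j\neq -1$ for $1\leq j\leq n$, so $m'$ is odd. Thus $m=2m'$ and $|\Phi|/m=\lceil n/2\rceil=r(G,F)$.

{\it Types $B_n$ and $C_n$.} The degrees are $2,4,\ldots,2n$, and $|\Phi|=2n^2$. If $m$ is odd, then $m\leq n$ by (a), and the degree $m+1$ violates (b). So $m$ is even, and (a) and (c) give $m=2n$. Thus $|\Phi|/m=n$.

{\it Types $D_n$ and ${}^2D_n$, $n\geq 4$.} The degrees are $2,4,\ldots,2n-2$ and $n$, where the last invariant has $\epsilon=-1$ in the twisted case. We have $|\Phi|=2n(n-1)$. As in the previous case, $m$ is even. By (a) and (c), $m\in\{2n-2,2n\}$. For $D_n$ the value $2n$ violates (a), so $|\Phi|/m=n$. For ${}^2D_n$ the value $2n-2$ violates (b), so $|\Phi|/m=n-1$.

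{\it Type ${}^3D_4$.} The degrees are $2,4,4,6$, and the numbers $\epsilon_i$ in degree $4$ are the two primitive cube roots of unity. The equation in (a) has a solution only for $m\in\{3,6,12\}$, and for $m=3$ or $6$ it has two. Thus $m=12$ and $|\Phi|/m=2$.

The remaining types are treated in the following table, where a bar marks the degrees with $\epsilon_i=-1$. The third column lists the values of $m$ that satisfy (a). The next two columns list those among them that are ruled out by (b) and then by (c).
\[
\begin{array}{c|l|l|l|l}
 & \text{degrees} & \text{(a) holds} & \text{(b) fails} & \text{(c) fails}\\ \hline
F_4 & 2,6,8,12 & 8,12 & & \\
E_6 & 2,5,6,8,9,12 & 5,8,9,12 & 5,8 & \\
{}^2E_6 & 2,\bar 5,6,8,\bar 9,12 & 8,10,12,18 & 8 & 10\\
E_7 & 2,6,8,10,12,14,18 & 5,7,8,9,10,12,14,18 & 5,7,9 & 8,10,12\\
E_8 & 2,8,12,14,18,20,24,30 & 7,9,14,15,18,20,24,30 & 7 & 9,14,18
\end{array}
\]
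The smallest surviving values of $m$ are $8$, $9$, $12$, $14$ and $15$. The numbers of roots are $48$, $72$, $72$, $126$ and $240$. Hence $|\Phi|/m$ is at most $6$, $8$, $6$, $9$ and $16$, respectively.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a simple algebraic group over $k$, of any isogeny type, and let $F$ be a Frobenius endomorphism of $G$. Then
\[\rd_p(G^F)\leq b(G,F).\]
The same bound holds for every subgroup of $G^F$ and for the corresponding finite simple group.
\end{theorem}
\begin{proof}
First assume that $G$ is not of type $G_2$. We argue by induction on the rank of $G$. Put $d=b(G,F)$, and let $K$ be a $d$-closed field. It is perfect by Lemma \ref{closed}. By Lemma \ref{criterion}, we have to show that $G^F$ is $K$-trivial.

We begin by checking condition $(*)$. Let $(L,F_x)$, where $L=L_I$, be a proper twisted Levi subgroup. The adjoint group $L_{ad}$ is a direct product of simple groups, which are permuted by $F_x$. Choose a factor $H_j$ in each orbit, and put $F_j=F_x^{t_j}$, where $t_j$ is the length of this orbit. Then $F_j$ is a Frobenius endomorphism of $H_j$, and
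\[L_{ad}^{F_x}\simeq\prod_j H_j^{F_j}.\]
The product is empty when $I$ is empty, which covers the base of the induction.

The sum of the numbers $r(H_j,F_j)$ is the number of $x\sigma$-orbits in $I$. By Lemma \ref{orbits}, it is at most $r(G,F)$. If $H_j$ has type $A$, $B$, $C$ or $D$, this gives $b(H_j,F_j)\leq r(G,F)\leq d$. Otherwise $H_j$ has type $E_6$ or $E_7$, and $G$ has type $E_7$ or $E_8$, so $b(H_j,F_j)\leq 9\leq d$. By the induction hypothesis, every $H_j^{F_j}$ is $K$-trivial. The kernel of $L^{F_x}\to L_{ad}^{F_x}$ is abelian, so $L^{F_x}$ is $K$-trivial by Lemma \ref{closed} (2). Thus $(*)$ holds.

Now let $\rho : \Gal_K\to G^F$ be a continuous homomorphism. We have $d\geq 1$, and $d\geq 5$ in type $E_8$. Hence $H^1(K,G)$ is trivial by Theorem \ref{connected}. By Lemma \ref{lang} (2), $\rho=\rho_h$, where $g=h^{-1}F(h)\in G(K)$. By Proposition \ref{key} and Lemma \ref{list}, a shortest element of $\mathcal P(g)$ has length at most $d$. Proposition \ref{shortcell} shows that $\rho$ is trivial, which completes the induction.

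By Lemma \ref{criterion}, these bounds pass to subgroups. The fixed points of the triality automorphism in ${}^3D_4(q)$ form the group $G_2(q)$ (see \cite{kl}). Therefore $\rd_p(G_2(q))\leq\rd_p({}^3D_4(q))\leq 2$.

Finally, the finite simple group of a given type is a subgroup of $G^F$ for the adjoint group $G$.
\end{proof}

\begin{cor}\label{ree}
The Suzuki and Ree groups satisfy
\[\rd_2({}^2B_2(q))\leq 2,\qquad \rd_3({}^2G_2(q))\leq 2,\qquad \rd_2({}^2F_4(q))\leq 6.\]
\end{cor}
\begin{proof}
They are subgroups of $Sp_4(q)$, $G_2(q)$ and $F_4(q)$, respectively.
\end{proof}

\begin{cor}\label{sporadic}
We have
\[\rd_{11}(J_1)\leq 2,\quad \rd_2(J_2)\leq 2,\quad \rd_2(Fi_{22})\leq 6,\quad \rd_5(Ru)\leq 9,\quad \rd_3(Th)\leq 16.\]
\end{cor}
\begin{proof}
Use the embeddings $J_1<G_2(11)$, $J_2<G_2(4)$, $Fi_{22}<{}^2E_6(2)$ and $Th<E_8(3)$ (see \cite{atlas}), and the embedding $Ru<E_7(5)$ from \cite{gr}.
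\end{proof}

\begin{cor}\label{cross}
For every prime $p$ we have
\[\rd_p(PSL_2(13))\leq 2,\qquad \rd_p(PSL_2(37))\leq 9,\qquad \rd_p(PSL_2(61))\leq 16.\]
\end{cor}
\begin{proof}
Let $G$ be an adjoint simple group with Coxeter number $h$ over an algebraically closed field of any characteristic. By \cite{serre}, if $2h+1$ is prime, then $G$ contains $PSL_2(2h+1)$. Apply this over $k$ to the types $G_2$, $E_7$ and $E_8$, for which $h=6$, $18$ and $30$. Every finite subgroup of $G(k)$ lies in $G(\mathbb F_q)$ for some power $q$ of $p$, so Theorem \ref{main} applies.
\end{proof}

\begin{rem}
By Theorem 1.2 of \cite{rei}, Theorem \ref{main} and its corollaries hold over every ground field of characteristic $p$. For the types $F_4$, ${}^2E_6$, $E_6$, $E_7$ and $E_8$, the largest surviving value of $m$ in Lemma \ref{list} gives exactly the relative rank. Our two reductions do not exclude the smaller values, and we do not know whether $\rd_p(G^F)\leq r(G,F)$ for these types.
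\end{rem}

\end{document}
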